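# Frequency and lifetime of renormalized Klein-Gordon waves: How long does a nonlinear string hold a note?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the renormalized waves of the one-dimensional Klein-Gordon equation in thermal equilibrium at arbitrary fixed coupling. Simulations by Shirokoff suggested that these waves are narrow band, with a mass shift $2.59\lambda\langle S\rangle$. We recover this constant from the spectrum of the quartic oscillator and show that it applies only to long waves. Our main result concerns the exact dynamics of short waves, averaged over a narrow band of wave numbers. We prove that they oscillate at the frequency $(1+3\lambda\langle S\rangle+k^2)^{1/2}$ for all times $o(k^2)$, and that they begin to lose coherence at times of order $k^2$, at the initial rate $D/k^2$. The constant $D$ is given exactly by a static correlation function, and $D\simeq0.3106\,\lambda T$ at strong coupling. The spectral line therefore has a width of order $k^{-2}$. The theorem holds for every even convex polynomial potential of degree at least four.

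## I. Introduction

A strongly nonlinear system in equilibrium often behaves like a gas of nearly free waves with altered frequencies. Gershgorin, Lvov and Cai [1] described this behavior in the Fermi-Pasta-Ulam chain by means of renormalized waves. Shirokoff [2] carried the construction over to the Klein-Gordon (KG) equation $u_{tt}=u_{xx}-u-\lambda u^3$. In those simulations a band of modes reached equipartition, each wave had a narrow spectral line, and the frequencies followed the fit
$$\tilde\omega_k^2\approx1+2.59\,\lambda\langle S\rangle+k^2,\tag{1}$$
where $\langle S\rangle$ is the mean square field. The origin of the constant, the width of the lines, and the case of other potentials were left open.

Previous exact studies mostly concern static quantities. The transfer operator gives all equal-time correlations [3, 4], and McKean and Vaninsky [5] constructed the equilibrium flow. Mean frequencies of strongly nonlinear waves have been approximated by variational methods [6] and by truncated expansions [7]. Damping rates are usually computed in powers of the coupling [8]. Rigorous results on the damping time scale have also required weak coupling, as in the theorem of Lukkarinen and Spohn [9] in four or more dimensions. One dimension is difficult even at weak coupling; see the review [10] and the recent work [11].

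In this work we determine the frequency, the coherence time and the initial damping rate of short waves, with no restriction on the coupling. We use the Gibbs state on the whole line, which idealizes the equipartitioned band of Ref. [2]. We know of no earlier proof of such a result for a nonintegrable wave equation at fixed coupling.

Two known ideas guide the argument. A wave that crosses a rapidly fluctuating medium acquires a diffusing phase, as in the Anderson-Kubo theory of line narrowing [12]. Also, thermal correlations along a light ray reduce to static ones, as Caron-Huot [13] observed in field theory; see Ref. [14] for related work on wave maps. The difficulty is that a wave of wave number $k$ moves slightly slower than light. By time $k^2$ it has fallen behind its ray by a distance of order one, into a region where statics no longer determines the correlations. We handle this with an approximate conservation law whose errors are controlled by Itô integrals.

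Section II introduces the thermal state and derives the dispersion relation. Section III states and proves the main theorem. The appendixes construct the random phase used in the proof.

## II. The Klein-Gordon Equation

### A. The thermal state

We consider
$$u_{tt}-u_{xx}+V'(u)=0,\qquad x\in\mathbb R,\tag{2}$$
where $V$ is an even convex polynomial of degree at least four. The case of Ref. [2] is $V=u^2/2+\lambda u^4/4$. Rescaling $u$ by $\sqrt T$ sets the temperature $T$ to one. This leaves the random field $V''(u)$ unchanged and replaces $\lambda$ by $\lambda T$.

Let $E_n,\psi_n$ be the eigenvalues and normalized eigenfunctions of $-\frac12\partial_y^2+V(y)$. Put
$$m_n=E_n-E_0,\qquad b=\psi_0'/\psi_0,\qquad \mathcal G=\tfrac12\partial_y^2+b\,\partial_y .$$
The function $b$ and its derivatives grow polynomially. Differentiating $b'+b^2=2(V-E_0)$ gives
$$\mathcal Gb=V'.\tag{3}$$

In the Gibbs state, $x\mapsto u(x,0)$ is the stationary reversible diffusion with generator $\mathcal G$, and $p=u_t$ is an independent unit white noise. We use the following result of Ref. [5]: for these data, Eq. (2) in d'Alembert's integral form almost surely has a global continuous solution, and the flow preserves the state. Thus $u$ is stationary in space and time and has moments of all orders.

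Brackets denote expectations, so that $\langle S\rangle=\langle u^2\rangle$. Define
$$M^2=\langle V''(u)\rangle,\qquad w=V''(u)-M^2,\qquad \Omega_k=\sqrt{k^2+M^2},$$
$$D=\frac18\int_{-\infty}^{\infty}\langle w(x,0)\,w(0,0)\rangle\,dx=\frac14\sum_{n\ge1}\frac{|(\psi_n,V''\psi_0)|^2}{m_n}>0.\tag{4}$$
For the quartic potential, $M^2=1+3\lambda\langle S\rangle$.

### B. Renormalized waves

Write $u_k=(2\pi)^{-1/2}\int u\,e^{-ikx}dx$. Brackets of two Fourier modes denote spectral densities, normalized so that $\langle|p_k|^2\rangle=1$. As in Refs. [1, 2], set
$$\tilde\omega_k^2=\frac{\langle|p_k|^2\rangle}{\langle|u_k|^2\rangle},\qquad c_k=\frac{p_k-i\tilde\omega_ku_k}{\sqrt{2\tilde\omega_k}}.$$
For almost every $k$, the autocorrelation $R_k$ and the spectral line $\mu_k$, a probability measure, are defined by
$$R_k(t)=\frac{\langle c_k(t)c_k^*(0)\rangle}{\langle|c_k|^2\rangle}=\int e^{-i\nu t}\mu_k(d\nu).$$

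**Proposition.** The quantity $\tilde\omega_k^2-k^2$ increases strictly with $|k|$ and tends to $M^2$. The line $\mu_k$ has mean $\tilde\omega_k$ and variance $(\Omega_k^2-\tilde\omega_k^2)/2$. This variance is asymptotic to $\langle w^2\rangle/(2k^2)$ at large $k$.

*Proof.* The transfer operator formula [3, 4] reads
$$\tilde\omega_k^{-2}=\sum_{n\ \mathrm{odd}}\frac{\theta_n}{k^2+m_n^2},\qquad\theta_n=2m_n|(\psi_n,y\psi_0)|^2.\tag{5}$$
From $\mathcal Gy=b$, Eq. (3) and $-2\langle f\,\mathcal Gg\rangle=\langle f'g'\rangle$ we obtain
$$\sum\theta_n=1,\qquad\sum\theta_nm_n^2=M^2,\qquad\sum\theta_nm_n^4=M^4+\langle w^2\rangle .$$
In particular, at least two weights are nonzero. The Cauchy-Schwarz inequality then gives
$$\frac{d\tilde\omega_k^2}{d(k^2)}=\tilde\omega_k^4\sum\frac{\theta_n}{(k^2+m_n^2)^2}>1.$$
Expanding (5) gives $\Omega_k^2-\tilde\omega_k^2\sim\langle w^2\rangle/k^2$.

Since $V'=\mathcal G^2y$, the same eigenfunction expansion shows that $\dot p=u_{xx}-V'$ satisfies $\langle|\dot p_k|^2\rangle=\Omega_k^2$ and $\langle\dot p_ku_k^*\rangle=-1$. Hence
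$$\sqrt{2\tilde\omega_k}\,(\dot c_k+i\tilde\omega_kc_k)=\dot p_k+\tilde\omega_k^2u_k$$
is orthogonal to $u_k$ and $p_k$, and has density $\Omega_k^2-\tilde\omega_k^2$. As $\langle|c_k|^2\rangle=1/\tilde\omega_k$, the mean and variance follow. ∎

### C. Strongly nonlinear waves

For the quartic potential, write $\tilde\omega_k^2=1+\gamma_k\lambda\langle S\rangle+k^2$. By the Proposition, $\gamma_k$ increases to $3$ at every coupling.

To find its value for long waves, put $\alpha=(\lambda T/2)^{-2/3}$. The Schrödinger operator above is unitarily equivalent to $\frac12\alpha^{-1/2}(-\partial_y^2+\alpha y^2+y^4)$, and the operator in parentheses depends analytically on $\alpha$ near zero [15]. At $\alpha=0$ its tabulated eigenvalues [16] include
$$e_0=1.0603621,\qquad e_1=3.7996730,\qquad e_3=11.6447455.$$
Its ground energy is $e_0+d_1\alpha+d_2\alpha^2+\cdots$, with $d_1=0.3620226$ and $d_2=-0.0345103$ [17].

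The inverse correlation length of the field is $m_1$. As $\lambda T\to\infty$, it satisfies
$$\frac{m_1^2-1}{\lambda\langle S\rangle}\longrightarrow\frac{(e_1-e_0)^2}{8d_1}=2.5909\ldots,\tag{6}$$
in agreement with the constant in (1).

The coefficient $\gamma_0$ is slightly larger. Put $x_n=1/m_n$, so that $\sum\theta_nx_n=2\langle u^2\rangle$. For odd $n$ we have $(x_n-x_1)(x_n-x_3)\ge0$ and $x_n\le x_1$. Therefore
$$2\langle u^2\rangle(x_1+x_3)-x_1x_3\le\tilde\omega_0^{-2}\le2\langle u^2\rangle x_1,$$
which gives $2.612<\gamma_0<2.619$ at sufficiently strong coupling. For the nine distinct runs tabulated in Ref. [2], the ratio $(\tilde\omega_0^2-1)/\langle S\rangle$ ranges from $2.54$ to $2.70$, with mean $2.63$.

Finally, the sum in (4) is a second-order perturbation sum for the ground energy. This gives
$$D\sim9|d_2|\,\lambda T\simeq0.3106\,\lambda T\qquad(\lambda T\to\infty).\tag{7}$$

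## III. The Lifetime of Renormalized Waves

### A. Main result

The variance in the Proposition guarantees coherence only for $t\ll k$. We now show that the true time scale is $k^2$.

Choose any bandwidths $\Delta_k\to\infty$ with $\Delta_k/k\to0$. Denote the band average by
$$[A]_k=\frac1{\Delta_k}\int_k^{k+\Delta_k}A_{k'}\,dk' .$$

**Theorem.** There is a constant $C$, depending only on $V$ and $T$, such that for every $0<\tau\le1$, with $t=\tau k^2$,
$$\limsup_{k\to\infty}\Big[\,|e^{i\Omega t}R(t)-1|^2\Big]_k\le C\tau^2,\tag{8}$$
$$\limsup_{k\to\infty}\Big|\,\big[\,|R(t)|\,\big]_k-(1-D\tau)\Big|\le C\tau^{3/2}.\tag{9}$$
Estimate (9) also holds with $\operatorname{Re}(e^{i\Omega t}R(t))$ in place of $|R(t)|$.

Since (9) concerns the modulus, no other choice of frequencies can extend the coherence time.

**Corollary.** Choose $k'$ uniformly in the band and $\nu$ according to $\mu_{k'}$. The laws of $z=k^2(\nu-\Omega_{k'})$ are tight as $k\to\infty$. Every limit law $\rho$ satisfies
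$$\rho(|z|>Z)\sim\frac{2D}{\pi Z}\qquad(Z\to\infty),$$
which is the tail weight of a Lorentzian of half width $D$. Moreover, $[e^{i\Omega t}R(t)]_k\to1$ whenever $t=o(k^2)$.

*Proof.* The mean of $e^{-iz\tau}$ is $[e^{i\Omega t}R(t)]_k$. Tightness follows from the last statement of the Theorem, Lévy's truncation inequality and Fatou's lemma. Tightness implies the final assertion.

Every limit law satisfies $\int(1-\cos z\tau)\,d\rho\sim D\tau$ as $\tau\downarrow0$. By Pitman's Tauberian theorem [18], this is equivalent to the stated tail. ∎

In the quartic case, the fit (1) thus misses the line by about $0.41\lambda\langle S\rangle/(2k)$ at large $k$. This is of the order of $k$ linewidths.

### B. The field along light rays

Put $t=\xi+\eta$ and $x=\xi-\eta$, so that (2) becomes $u_{\xi\eta}=-V'(u)$. Let $\mathcal F_{\xi,\eta}$ be generated by the Cauchy data at time $t$ on $[x,\infty)$. By finite speed of propagation, these data determine $u$ on the wedge $\{\xi'\ge\xi,\ \eta'\le\eta\}$. Hence $\mathcal F_{\xi,\eta}$ grows when $\eta$ increases or $\xi$ decreases. A field is *adapted* if its value at $(\xi,\eta)$ is $\mathcal F_{\xi,\eta}$-measurable.

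**Lemma 1.** On every light ray, traversed in the direction in which $\mathcal F$ grows, $u$ is the stationary diffusion with generator $\mathcal G$ relative to $\mathcal F$.

*Proof.* In the variables $(x,t)$, d'Alembert's formula gives
$$u(x-s,t\pm s)-u(x,t)=\tfrac12\big(u(x-2s,t)-u(x,t)\big)\pm\tfrac12\int_{x-2s}^xp(y,t)\,dy+O(s^2).$$
By stationarity, the error bound holds in every $L^n$.

The data at time $t$ have the Gibbs law. Conditioned on the data on $[x,\infty)$, the increment therefore has mean $b(u)s$ and second moment $s$, up to errors $O(s^{3/2})$ in $L^1$. Its third absolute moment is $O(s^{3/2})$.

For $f\in C_c^\infty$, apply Taylor's formula and sum over a partition of the ray whose mesh tends to zero. It follows that $f(u)-\int\mathcal Gf(u)\,ds$ is a martingale. This martingale problem characterizes the diffusion. ∎

We may therefore write
$$d_\eta u=b(u)\,d\eta+dN,\qquad d_\xi u=-b(u)\,d\xi+d\tilde N,\tag{10}$$
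where each ray carries its own Brownian motion $N$ or $\tilde N$. Integrals in $\eta$ are forward Itô integrals, and integrals in $\xi$ are backward Itô integrals.

### C. An approximate conservation law

The derivative $u_\eta$ solves the linearized equation. Pairing it with an adapted approximate solution of that equation gives a nearly conserved quantity. Let $\|\cdot\|_*$ denote the supremum over $(\xi,\eta)$ of the $L^4$ norm in probability.

**Lemma 2.** Let $h\ge1$. Let $\phi,P,Q$ be adapted fields on $[0,h]\times\mathbb R$ that vanish for $\eta$ outside an interval $I$ of length $\ell$. Suppose that $\phi,\phi_\xi,\phi_\eta,\phi_{\xi\eta},P,P_\xi$ are continuous with bounded moments of all orders, and that
$$\phi_{\xi\eta}+V''(u)\phi=P_\xi+Q.\tag{11}$$
Then $\mathcal A(\xi)=\int(\phi_\eta-P)\,d_\eta u$ satisfies
$$\|\mathcal A(h)-\mathcal A(0)\|_2\le C\Big\{h(\sqrt\ell+\ell)\|Q\|_*+\ell\sqrt h\,\big(\|P\|_*+\|P_\xi\|_*\big)+\ell\|\phi\|_*\Big\}.$$

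*Proof.* Since $u_{\xi\eta}=-V'$, the traces of $u$ on parallel rays differ by a $C^1$ function. All integrals $d_\eta u$ can thus be written against the trace on $\xi=0$, whose filtration is the largest. The stochastic Fubini theorem then gives
$$\mathcal A(h)-\mathcal A(0)=\int_0^hd\xi\Big\{\int(\phi_{\xi\eta}-P_\xi)\,d_\eta u-\int(\phi_\eta-P)V'\,d\eta\Big\}.$$
Itô's formula for $\phi V'(u)$ reads
$$0=\int\phi_\eta V'\,d\eta+\int\phi V''\,d_\eta u+\tfrac12\int\phi V'''\,d\eta .$$
Adding this inside the braces yields
$$\mathcal A(h)-\mathcal A(0)=\int d\xi\int Q\,d_\eta u+\iint\big(PV'+\tfrac12\phi V'''\big)\,d\xi\,d\eta.\tag{12}$$

Now apply the same argument to $\int_0^h\phi_\xi\,d_\xi u$, using the trace on $\eta=\max I$. This integral vanishes at both ends of $I$. The backward Itô correction has the opposite sign, so
$$\tfrac12\iint\phi V'''\,d\xi\,d\eta=\int d\eta\Big\{\int_0^h(P_\xi+Q)\,d_\xi u-\phi V'\Big|_0^h\Big\}.\tag{13}$$

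By (3) and (10), $d_\xi b(u)=b'\,d\tilde N-V'\,d\xi$. Integration by parts gives
$$\int_0^h\big(PV'\,d\xi+P_\xi\,d_\xi u\big)=\int_0^h(P_\xi+b'P)\,d\tilde N-Pb\Big|_0^h .$$
Combining this with (12) and (13), we obtain
$$\begin{aligned}\mathcal A(h)-\mathcal A(0)={}&\int d\xi\int Q\,d_\eta u+\int d\eta\int Q\,d_\xi u\\&+\int d\eta\Big\{\int_0^h(P_\xi+b'P)\,d\tilde N-(Pb+\phi V')\Big|_0^h\Big\}.\end{aligned}$$
The estimate follows from (10), the Itô isometry, and the inequalities of Hölder and Minkowski. ∎

### D. A wave packet with a random phase

Fix $\tau\in(0,1]$, and let $k,h\to\infty$ with $h/k^2\to\tau$. Put
$$q=2k,\qquad\omega=M^2/q,\qquad\varepsilon=M^2/q^2 .$$
Unless stated otherwise, $O(\cdot)$ is a bound in each $L^n$, uniform in $(\xi,\eta)$ and valid for large $k$. Its constant depends only on $V$ and $n$, and not on $\tau$.

The following lemma is proved in Appendix B.

**Lemma 3.** On $[0,h]\times\mathbb R$ there are a real adapted field $\Theta$ and complex adapted fields $Z_1,Z_2$, all vanishing at $\xi=h$, such that
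$$w-q\Theta_\xi-\omega\Theta_\eta+i\Theta_{\xi\eta}=\partial_\xi Z_1+O(q^{-1}),\qquad i\Theta_\xi=\partial_\xi Z_2+O(q^{-3/2}).\tag{14}$$
These fields and the displayed derivatives are continuous, and
$$\Theta_\xi=O(q^{-1}),\quad\Theta_\eta=O(q^{1/4}),\quad Z_1=O(1),\quad\Theta_{\xi\eta},\ \partial_\xi Z_1,\ Z_2=O(q^{-1/2}).\tag{15}$$
Moreover,
$$\Theta(0,\eta)=\Theta^0(\eta)+O(\tau),\qquad\text{where }\ \Theta^0(\eta)=-\frac1q\int_0^hw(\xi,\eta)\,d\xi=O(\sqrt\tau).\tag{16}$$

Fix a real smooth function $\chi$ supported in $[-1,1]$ with $\int\chi^2=1$. Define
$$X=\chi\Big(\frac{\eta-\varepsilon\xi}{\tau}\Big),\qquad\Psi=q\eta+\omega\xi+\Theta,\qquad\phi=Xe^{i\Psi},\qquad B=X_\eta+i\Theta_\eta X .$$
Then $\phi_\eta=(iqX+B)e^{i\Psi}$, with $B=O(q^{1/4})$ and $B_\xi=i\Theta_{\xi\eta}X+O(q^{-1})$. Using $q\omega=M^2$, $qX_\xi+\omega X_\eta=0$ and (14), we find
$$\begin{aligned}e^{-i\Psi}(\phi_{\xi\eta}+V''\phi)&=X(w-q\Theta_\xi-\omega\Theta_\eta)+B_\xi+i\Theta_\xi B\\&=X\,\partial_\xi Z_1+B\,\partial_\xi Z_2+O(q^{-1}).\end{aligned}$$

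Take $P=(XZ_1+BZ_2)e^{i\Psi}$. By (15), the terms $X_\xi Z_1$, $B_\xi Z_2$ and $\Psi_\xi P$ are all $O(q^{-1})$. Hence (11) holds with $Q=O(q^{-1})$ and $P,P_\xi=O(1)$.

Since $\varepsilon h\to M^2\tau/4$, we may take $\ell\le C\tau$. Lemma 2 gives
$$\|\mathcal A(h)-\mathcal A(0)\|_2\le Cq\,\tau^{3/2}.\tag{17}$$

Now introduce the linear wave packet
$$a(\xi)=\tau^{-1/2}\int Xe^{i(q\eta+\omega\xi)}\,d_\eta u .$$
Divide (17) by $q\sqrt\tau$ and recall that $\Theta$ vanishes at $\xi=h$. In $L^2$, this gives
$$a(h)-a(0)=\tau^{-1/2}\int\chi(\eta/\tau)e^{iq\eta}\big(e^{i\Theta(0,\eta)}-1\big)\,d_\eta u+O(\tau)+o(1).$$

In these integrals the drift $b(u)\,d\eta$ contributes $o(1)$. To see this, use
$$2\int f(\eta)e^{iq\eta}d\eta=\int\big(f(\eta)-f(\eta+\pi/q)\big)e^{iq\eta}d\eta,\tag{18}$$
together with the $L^2$ continuity of $b(u)$ and the bound $\Theta_\eta=O(q^{1/4})$. In particular, $\|a(0)\|_2$ and $\|a(h)\|_2$ tend to one.

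By (16), $e^{i\Theta(0,\eta)}-1=i\Theta^0+O(\tau)$. Therefore, in $L^2$,
$$a(h)-a(0)=iY+O(\tau)+o(1),\qquad Y=\tau^{-1/2}\int\chi(\eta/\tau)e^{iq\eta}\,\Theta^0\,dN,\tag{19}$$
where $N$ belongs to the ray $\xi=0$.

By Lemma 1, $w$ has its static covariance along each ray. Hence
$$\langle|Y|^2\rangle=\langle(\Theta^0)^2\rangle=\frac{8Dh}{q^2}+o(1)\longrightarrow2D\tau .$$
Taking squared norms in (19) gives
$$\operatorname{Re}\langle a(h)a^*(0)\rangle=1-D\tau+O(\tau^{3/2})+o(1).\tag{20}$$

### E. Return to renormalized waves

Let $r=p-u_x=u_\eta$. For a deterministic, compactly supported $\varphi\in H^1$, the equation $r_\xi=-V'$ gives
$$\int_{\xi=t}\varphi\,d_\eta u=\frac12\int\varphi\Big(\frac{t-x}2\Big)r(x,t)\,dx-\int\varphi(\eta)\int_{t-\eta}^tV'\,d\xi\,d\eta.\tag{21}$$
Suppose that $e^{-iq\eta}\varphi$ stays bounded in $H^1$, with support in a fixed interval. Then the last term tends to zero in $L^2$, by (18) and stationarity.

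Define $\beta$ by
$$\frac{1}{2\sqrt\tau}\,\chi\Big(-\frac{x}{2\tau}\Big)=(2\pi)^{-1/2}\int\beta(\kappa)e^{-i\kappa x}d\kappa .$$
Then $2|\beta|^2$ is a probability density that does not depend on $k$. For $t=0$ and $t=h$, Eq. (21) yields
$$a(t)=\int\beta(\kappa)\,e^{i[k+\omega+(1-2\varepsilon)\kappa]t}\,r_{k+\kappa}(t)\,d\kappa+o(1).$$

For bounded $\kappa$, the frequency in the exponent is $\Omega_{k+\kappa}+O(k^{-3})$. Also,
$$r_k=\sqrt{2\tilde\omega_k}\,c_k+i(\tilde\omega_k-k)u_k .$$
The first term has density $2$. By the Proposition, the density of the second is bounded and tends to zero as $k\to+\infty$. Writing $z_k=e^{i\Omega_kh}R_k(h)$, we see that (20) becomes
$$\int2|\beta|^2\operatorname{Re}z_{k+\kappa}\,d\kappa=1-D\tau+O(\tau^{3/2})+o(1).\tag{22}$$

Next we show that $Y$ is asymptotically orthogonal to linear waves. Put $r[g]=\int g(x)e^{-ikx}r(x,0)\,dx$. We claim that $\langle Y\,r[g]^*\rangle\to0$, uniformly for $g$ in a bounded subset of $H^1(\mathbb R)$. A smooth partition of unity reduces the claim to three cases.

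1. Suppose $g$ is supported in $x\ge2\tau$. Then $r[g]$ is $\mathcal F_{0,-\tau}$-measurable, while $Y$ has conditional mean zero given $\mathcal F_{0,-\tau}$.
2. Suppose $g$ is supported in $x\le-2\tau$. Read from right to left, $r\,dx$ is a Brownian increment plus a multiple of $b(u)\,dx$. The Brownian part is independent of the data on $[-2\tau,\infty)$, which determine $Y$. The drift contributes $o(1)$, because the spectral density of $b(u)$ is bounded and vanishes at infinity.
3. Suppose $g$ is supported in $|x|\le3\tau$. By (21) and (18), $r[g]$ equals the integral of a deterministic function against $dN$, up to $o(1)$. The Itô isometry and $\langle\Theta^0\rangle=0$ give the claim.

Pair (19) with $r[g]$, where $g=(2\pi)^{-1/2}\int\hat g(\kappa)e^{-i\kappa x}d\kappa$, $\|\hat g\|_2\le1$, and $\hat g$ is supported in $|\kappa|\le\kappa_0$. Uniformly in such $g$,
$$\Big|\int2\beta\,\hat g^*\,(z_{k+\kappa}-1)\,d\kappa\Big|\le C\tau+o(1),$$
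with $C$ independent of $\kappa_0$. Take the supremum over $g$, let $k\to\infty$, and then let $\kappa_0\to\infty$. Since $|z_k|\le1$, the result is
$$\limsup\int2|\beta|^2\,|z_{k+\kappa}-1|^2\,d\kappa\le C\tau^2.\tag{23}$$
For $|z|\le1$ we have $0\le|z|-\operatorname{Re}z\le8|z-1|^2$. Thus (22) also holds with $|z_{k+\kappa}|$ in place of its real part.

These estimates hold along every sequence with $h/k^2\to\tau$. For $h=\tau k^2$ they therefore hold uniformly for packets centered anywhere in $[k,k+\Delta_k]$. Average over the center. Since $\Delta_k\to\infty$, convolution with $2|\beta|^2$ changes the uniform density of the band by $o(1)$ in $L^1$. This proves the Theorem. ∎

## IV. Conclusions

In the Gibbs state of the quartic KG equation, the coefficient of the mass shift depends on the wave number. At strong coupling it rises from about $2.62$ to $3$, while the inverse correlation length carries the constant $2.5909$.

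Short renormalized waves are narrow band at every coupling, and for every potential considered here. Their frequency is $(k^2+\langle V''\rangle)^{1/2}$ to within a linewidth of order $k^{-2}$, so a wave holds its note for a number of periods of order $k^3$. Its initial damping rate is $D/k^2$, with $D$ given exactly by (4).

Three questions remain open. We expect that (9) is the beginning of the law $e^{-D\tau}$, but we have proved only its first-order term. Our estimates are averages over a narrow band, not bounds at each single wave number. Finally, we have not shown that the finite-energy solutions on a ring studied in Ref. [2] approach the Gibbs state, so the comparison with those data assumes local equilibrium.

## Appendix A: Moments along a ray

Fix a ray $\eta=\mathrm{const}$ and write $u(\xi)$ for the field on it. For polynomials $f_1,\dots,f_n$, the joint cumulant satisfies
$$\big|\operatorname{cum}\big(f_1(u(s_1)),\dots,f_n(u(s_n))\big)\big|\le Ce^{-c\max|s_i-s_j|}.\tag{A1}$$
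Indeed, split the points at their largest gap $d$. By Lemma 1 and the spectral gap, every moment factorizes across the split up to an error $Ce^{-m_1d}$. The cumulant of two independent groups vanishes, and (A1) follows.

We use a parameter $\delta\in[1/q,\ 1/q+\varepsilon h]$, so that $\delta\le C\tau$, and the slowly varying factor
$$L(\delta)=\log^8\Big(e+\Big(\frac1{q\delta}+\frac\delta\tau\Big)^{-1}\Big).$$
It satisfies $|\delta L'|\le8L$ and $L(1/q)\le C$. Below, $L^C$ denotes a fixed power of $L$ that may change from line to line. Summing over the dyadic values $\delta=2^l/q$ in this range gives, for $a>0$ and large $q$,
$$\sum L^{-1/4}\le C,\qquad\sum\frac{L^C}{q\delta}\le C,\qquad\sum L^C\delta^a\le C\tau^a,\qquad\sum L^C\le q^{1/4}.\tag{A2}$$

Call a polynomial $f$ *centered* if $\langle f(u)\rangle=0$. Let $\mathcal S_j$ consist of finite sums of fields
$$\int\Phi_\delta(s_1,\dots,s_n)\prod_{i=1}^nf_i(u(\xi-s_i))\,ds_i,\qquad n\ge0,$$
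where the $f_i$ are centered and the deterministic kernel satisfies
$$|\Phi_\delta|\le CL^C\delta^{j+n/2},\qquad\Phi_\delta=0\ \text{ unless all }|s_i|\le CL/\delta.$$
Let $\mathcal T_j$ consist of finite sums of elements of $\mathcal S_{j+1/2}$ and of $f(u(\xi))\,\mathcal S_j$ with $f$ centered. The polynomials, the constants and the number of terms do not depend on $q,\tau,\delta$.

Three rules follow from the definitions:

- $\mathcal S_i\mathcal S_j\subset\mathcal S_{i+j}$ and $\mathcal S_{j+1/2}\subset\mathcal S_j$.
- Any polynomial in $u(\xi)$ times an element of $\mathcal S_{j+1/2}$ lies in $\mathcal T_j$.
- Convolution with a kernel bounded by $CL^C\delta^a$ and supported in $|s|\le CL/\delta$ maps $\mathcal T_j$ into $\mathcal S_{j+a-1/2}$.

**Lemma 4.** (a) Every $G\in\mathcal S_j\cup\mathcal T_j$ is $O(L^C\delta^j)$.

(b) Let $G\in\mathcal T_j$. On an interval $I$, let $\delta(s)\in[\delta,2\delta]$ and $|\sigma(s)|\le1$ be deterministic. Then
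$$\int_I\sigma(s)\big(G_{\delta(s)}(s)-\langle G_{\delta(s)}\rangle\big)\,ds=O\big(L^C\delta^j(|I|+1/\delta)^{1/2}\big).$$

(c) For centered $f,g$ and a compactly supported kernel $\Phi\in L^2$, the integral $\iint\Phi(s,s')f(u(s))g(u(s'))\,ds\,ds'$ differs from its mean by $O(\|\Phi\|_{L^2})$.

*Proof.* Treat one term at a time. Write its moment of even order $m$ as the expectation of a product of $m$ copies, and expand in cumulants. This gives a sum over partitions of the polynomial factors into blocks. No block is a singleton, because the factors are centered. By (A1), each block has only one free position. Put $\varrho=L/\delta$.

For (a), an element of $\mathcal S_j$ gives at most $mn/2$ blocks, each ranging over a length $C\varrho$. Its norm is thus at most $C\sup|\Phi_\delta|\,\varrho^{n/2}\le CL^C\delta^j$. Hölder's inequality extends this to $\mathcal T_j$.

For (b), subtracting the mean removes every partition in which some copy is not linked to another. The copies therefore form at most $m/2$ connected groups. In each group, one position ranges over a length $|I|+C\varrho$, and all others lie within $C\varrho$ of it.

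A term of type $f\mathcal S_j$ has at most $m(n+1)/2$ blocks. Its norm is at most
$$C\sup|\Phi_\delta|\,\varrho^{(n+1)/2}(1+|I|/\varrho)^{1/2}.$$
A term of type $\mathcal S_{j+1/2}$ has at most $mn/2$ blocks and $m$ further integrations over $s$. This costs an extra factor $\varrho^{1/2}$, which is offset by the extra $\delta^{1/2}$ in its kernel. Both bounds give (b).

For (c), let $\bar\Phi_{ij}$ be the integral of $|\Phi|$ over the unit square at $(i,j)$. Then $\|\bar\Phi\|_{\ell^2}\le\|\Phi\|_{L^2}$. Fix the integer offsets within each block; by (A1), their weights are summable. What remains is a sum, over one index per block, of a product of $m$ shifted copies of $\bar\Phi$. Each block meets at least two copies, so each index occurs in at least two factors. Repeated use of the Cauchy-Schwarz inequality bounds the sum by $\|\bar\Phi\|_{\ell^2}^m$. ∎

## Appendix B: Construction of the phase

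The natural phase is the integral of $w/q$ along the path of the packet, but that integral is not adapted. We instead predict the field on the path from its values on a single ray, using a truncated Riemann function of the linear equation with mass $M$. The parameter $\delta$ represents the lag behind the ray.

### 1. Prediction from one ray

Let $J(s)$ have compact support, be smooth on each side of zero, and satisfy $J(0+)-J(0-)=1$. Write $J'$ for its derivative away from zero, and $*$ for convolution in $\xi$. Since $u+J'*u=J*u_\xi$, the equation of motion gives
$$\partial_\eta(u+J'*u)=-J*V'(u).\tag{B1}$$
This combination is therefore $C^1$ in $\eta$, although $u$ is not.

Let $\zeta$ be a smooth even cutoff, equal to one on $[-\frac12,\frac12]$ and zero outside $[-1,1]$. Let $j(z)=J_0(2M\sqrt z)$, where $J_0$ is the Bessel function. It satisfies
$$zj''+j'+M^2j=0,\qquad|j|\le C(1+z)^{-1/4},\qquad|j'|\le C(1+z)^{-3/4}.\tag{B2}$$
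Choose $C_0>1$ so large that $M^2\log^8(e+y)\le y(y-1)$ for $y\ge C_0$. With $\vartheta=\zeta(q\delta/2C_0)$, define
$$A_\delta(s)=-\mathbf 1_{s<0}\,\zeta(\delta s),\qquad J_\delta(s)=\vartheta A_\delta(s)+(1-\vartheta)\,\mathbf 1_{s>0}\,j(\delta s)\,\zeta(\delta s/L).$$
Both kernels have a unit jump and vanish for $|s|>L/\delta$. Both obey the bounds
$$|J|\le C,\qquad|J'|\le C\delta,\qquad|\partial_\delta J|\le CL^C/\delta,\qquad|\partial_\delta J'|\le CL^C.$$

Now set
$$\bar u=u+A_\delta'*u,\qquad U=V'(\bar u)-M^2\bar u,$$
$$\hat u=u+J_\delta'*(u+U/M^2),\qquad F_\delta=V''(\hat u)-\langle V''(\hat u)\rangle .$$

Call a field $\tilde u$ *regular* if
$$\tilde u-u\in\mathcal S_{1/2},\qquad\partial_\delta\tilde u,\ \partial_\eta\tilde u\in\mathcal S_{-1/2},\qquad\partial_\delta\partial_\eta\tilde u\in\mathcal S_{-3/2}.$$
Suppose that $\tilde u$ is regular and $f$ is a polynomial with $f'$ centered. Taylor's formula and the rules of Appendix A give
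$$f(\tilde u)-f(u)\in\mathcal T_{1/2},\qquad\partial_\delta f(\tilde u),\ \partial_\eta f(\tilde u)\in\mathcal T_{-1/2},\qquad\partial_\delta\partial_\eta f(\tilde u)\in\mathcal T_{-3/2}.\tag{B3}$$

By (B1), $\bar u$ is regular. The definition of $M^2$ allows us to apply (B3) with $f(y)=V'(y)-M^2y$, that is, to $U$. In particular, $M^2u+U-V'(u)\in\mathcal T_{1/2}$. The convolution rule and (B1) then give
$$\begin{aligned}\hat u-u&=M^{-2}J_\delta'*V'(u)+\mathcal S_1,\\ \partial_\eta\hat u&=-J_\delta*V'(u)+M^{-2}J_\delta'*\partial_\eta U=-J_\delta*V'(u)+\mathcal S_0,\\ \partial_\delta\hat u&=M^{-2}(\partial_\delta J_\delta')*V'(u)+\mathcal S_0 .\end{aligned}\tag{B4}$$
Here "$+\,\mathcal S_j$" means "plus an element of $\mathcal S_j$." Differentiating the exact expression for $\partial_\eta\hat u$ gives $\partial_\delta\partial_\eta\hat u\in\mathcal S_{-3/2}$. Thus $\hat u$ is regular. Since $V'''$ is odd, (B3) also applies to $V''(\hat u)$.

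Define the residual kernel $K_\delta=J_\delta+M^{-2}\partial_\delta J_\delta'$. Expanding $V'''(\hat u)$ about $u$ and using (B4), we obtain
$$(\partial_\delta-\partial_\eta)V''(\hat u)=\Big(V'''(u)+\frac{\langle V''''\rangle}{M^2}\,J_\delta'*V'(u)\Big)\big(K_\delta*V'(u)\big)+\mathcal T_0.\tag{B5}$$

### 2. Integration along the path

Put $\delta(s)=1/q+\varepsilon s$. For a field $G_\delta$, write
$$\mathcal I[G](\xi,\eta)=\int_\xi^hG_{\delta(\xi'-\xi)}(\xi',\eta)\,d\xi',$$
and define
$$\Theta=-q^{-1}\mathcal I[F].$$

This field is adapted. If $q\delta\le C_0$, then $F_\delta(\xi')$ uses only values of $u$ at points $\xi''\ge\xi'$ of the ray. Otherwise it reaches back by at most $L/\delta$. By the choice of $C_0$, this is at most $(\delta-1/q)/\varepsilon=\xi'-\xi$.

Split $\mathcal I$ into pieces on which $\delta(s)\in[\delta,2\delta]$, with $\delta$ dyadic. Each piece has length at most $\delta/\varepsilon\le Cq^2\delta$. By Lemma 4(b), an element of $\mathcal T_j$ with its mean removed contributes $O(qL^C\delta^{j+1/2})$ on each piece.

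The field $F_\delta$ and its derivatives have mean zero; for $\eta$ derivatives this follows from stationarity. Hence (B3) and (A2) yield
$$\mathcal I[F-w]=O(q\tau),\qquad\mathcal I[\partial_\eta F]=O(q^{5/4}),\qquad\mathcal I[\partial_\delta\partial_\eta F]=O(q^2).\tag{B6}$$

We also need the sharper estimate
$$\mathcal I[(\partial_\delta-\partial_\eta)F]=O(q).\tag{B7}$$
There are boundedly many pieces with $q\delta<2C_0$, and each contributes $O(q)$ by (B3). The $\mathcal T_0$ term in (B5) contributes $O(q\sqrt\tau)$ in total. It remains to treat the explicit product in (B5) on a piece $I$ with $q\delta\ge2C_0$, where $\vartheta=0$.

Write $\zeta_\delta(s)=\zeta(\delta s/L)$. By the differential equation in (B2), only derivatives of the cutoff survive in $K_\delta$:
$$M^2K_\delta=\delta j'\,\partial_\delta\zeta_\delta+sj'\,\partial_s\zeta_\delta+j\,\partial_\delta\partial_s\zeta_\delta\qquad(s>0).$$
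These three derivatives are bounded by $C/\delta$, $C\delta/L$ and $C/L$, and they are supported in $L/2\le\delta s\le L$. Thus $|K_\delta|\le CL^{-3/4}$ and $\|K_\delta\|_2^2\le CL^{-1/2}/\delta$.

Let $\mathsf K,\mathsf J:L^2(\mathbb R)\to L^2(I)$ be the operators with kernels $K_{\delta(s)}(s-s')$ and $J'_{\delta(s)}(s-s')$. The last bound gives the Hilbert-Schmidt estimate
$$\|\mathsf K\|_{\rm HS}\le CqL^{-1/4}.$$

We claim that $\mathsf J$ has bounded operator norm. First hold $\delta$ fixed. The distributional derivative of $\mathbf 1_{s>0}\,j(\delta s)$ has Laplace transform $e^{-M^2\delta/z}$, so its Fourier transform has modulus one. Multiplication by $\zeta_\delta$ convolves this transform with a function of fixed $L^1$ norm. The resulting distribution differs from $J_\delta'$ by a Dirac mass and by $\mathbf 1_{s>0}\,j\,\partial_s\zeta_\delta$, which has bounded $L^1$ norm. Convolution with $J_\delta'$ is therefore uniformly bounded on $L^2$.

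To allow $\delta$ to vary, cut $I$ into intervals of length $L/\delta$. On each of them, $\delta(s)$ changes by at most $\varepsilon L/\delta$. By Schur's test, freezing $\delta$ there changes the operator by at most
$$CL^C\varepsilon/\delta^2\le CL^C/(q\delta)^2\le C .$$
The input regions of these intervals have bounded overlap, which proves the claim.

The integral over $I$ of the product in (B5) is a sum of two bilinear forms in centered polynomials. Their kernels are $\mathsf K$ and a multiple of $\mathsf J^*\mathsf K$. By Lemma 4(c), the integral differs from its mean by $O(qL^{-1/4})$. The first sum in (A2) now proves (B7).

### 3. Proof of Lemma 3

Write $F_*=F_{1/q}$. Differentiating $\Theta$ and using (B6) and (B7) gives
$$\begin{aligned}q\Theta_\xi+\omega\Theta_\eta&=F_*+\varepsilon\,\mathcal I[(\partial_\delta-\partial_\eta)F]=F_*+O(q^{-1}),\\ \Theta_\eta&=-q^{-1}\mathcal I[\partial_\eta F]=O(q^{1/4}),\\ \Theta_{\xi\eta}&=q^{-1}\partial_\eta F_*+\varepsilon q^{-1}\mathcal I[\partial_\delta\partial_\eta F]=q^{-1}\partial_\eta F_*+O(q^{-1}).\end{aligned}$$
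In particular, $\Theta_\xi=F_*/q+O(q^{-7/4})$.

Define
$$G_1=w-F_*+\frac iq\,\partial_\eta F_*,\qquad G_2=\frac iq\,F_*,\qquad Z_l=-\int_\xi^he^{(\xi-\xi')/q}\,G_l(\xi',\eta)\,d\xi' .$$
The fields $Z_l$ are adapted, vanish at $\xi=h$, and satisfy $\partial_\xi Z_l=G_l+Z_l/q$.

At $\delta=1/q$ the factor $L$ is bounded. There $G_1$ and $qG_2$ are elements of $\mathcal T_{1/2}$ and $\mathcal T_0$, respectively, with their means removed. Lemma 4(a) gives $G_1=O(q^{-1/2})$, $F_*=O(1)$ and $\partial_\eta F_*=O(q^{1/2})$. Apply Lemma 4(b) on consecutive intervals of length $q$ and sum the exponential weights. This gives $Z_1=O(1)$ and $Z_2=O(q^{-1/2})$. Equations (14) and (15) follow.

Finally, (16) follows from the first estimate in (B6) and from Lemma 4(b) applied to $w\in\mathcal T_0$ at $\delta=1/q$. The required continuity follows from (B1) and the continuity of $u$. ∎
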